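# A sharp higher-order Balog–Szemerédi–Gowers theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Jin and Xu proved that if some integer has $\Omega(n^{k-1-c})$ representations as a sum of $k$ elements of an $n$-element set $A$, and $k=k(c,\varepsilon)$ is large enough, then $\Omega(n^{1-\varepsilon})$ elements of $A$ lie in a set of size $O(n^{1+c+\varepsilon})$ and doubling $O(n^\varepsilon)$. They suggested that $k$ might be linear in $c/\varepsilon$. We show that the true threshold is $4^{(1+o(1))c/\varepsilon}$. We also strengthen the conclusion, in every abelian group. The container has size $O(n^{1+c})$, and it captures $\Omega(n^{1-O_{c,\varepsilon}(1/k)})$ elements of $A$. The main step bounds $\ell$-fold sumsets using $k=O(\ell^2)$ summands, where earlier arguments needed $k$ exponential in $\ell$.

## 1. Introduction

Throughout, $A$ is a finite nonempty subset of an abelian group $G$, and $n=|A|$. We write $\ell A$ for the $\ell$-fold sumset. Logarithms are to base 2. We say that $A$ **satisfies $P(k,M)$** if some $z\in G$ has at least $n^{k-1}/M$ representations $z=a_1+\dots+a_k$ with $a_i\in A$.

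### Previous results

Let $k(c,\varepsilon,\delta)$ be the least $k$ with the following property. For every $C_0$ there is $C_1$ such that every $A\subset\mathbb Z$ satisfying $P(k,C_0n^c)$ admits $H\subset\mathbb Z$ with
$$|H|\le C_1n^{1+c+\varepsilon},\qquad |H+H|\le C_1n^{\varepsilon}|H|,\qquad |A\cap H|\ge n^{1-\delta}/C_1. \tag{1}$$

The higher-order Balog–Szemerédi–Gowers (BSG) theorem of Fischer, Jin and Xu [FJX] says that $k(c,\varepsilon,\varepsilon)$ is finite. Their proof uses the asymmetric BSG theorem of Tao and Vu [TV, §2.6]. Tracing it gives $k(c,\varepsilon,\delta)\le2^{O(c/\delta)}$ for $\delta\le\varepsilon\le c$, with an unspecified constant in the exponent. They give a lower bound of order $c/\varepsilon$ and remark that the dependence "could possibly be improved to linear in $c/\varepsilon$".

Borenstein and Croot [BC] and Mudgal [M, Proposition 2.3] proved related theorems about iterated sumsets. Suppose we want $A'\subset A$ with $|A'|\ge n^{1-\varepsilon}$ and $|\ell A'|\le n^{1+c+\varepsilon}$. Both [M] and [FJX] provide this, through Plünnecke's inequality, with $k=2^{O(c\ell/\varepsilon)}$. Inverse Littlewood–Offord theory [NV, T2] reaches the scale $\ell\approx\sqrt k$, but it assumes $M\le k^{O(1)}$, whereas here $k$ is fixed and $M$ is arbitrarily large.

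The paper [FJX] applies its structure theorem to lower bounds under the Min-Plus Convolution Hypothesis. That hypothesis implies the 3SUM Hypothesis, which has been refuted [AV]. We therefore concentrate on the structure theorem, which is unconditional. Our results are existential, and we make no algorithmic claims.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $0<\gamma\le1/2$ and $Q=2^{C\log^2(1/\gamma)}$. Suppose $A$ satisfies $P(k,M)$, where $k\ge4^{1/\gamma}Q$ and $M\ge2^Q$. Then there is $H\subset G$ with
$$|H|\le Mn,\qquad |H+H|\le M^\gamma|H|,\qquad |A\cap H|\ge\tfrac14M^{-Q/k}n .$$

The condition $M\ge2^Q$ only affects constant factors, since $P(k,M)$ remains true when $M$ increases. Theorem 1 follows quickly from the next result.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1/2$, let $\ell\ge1$ be an integer, and put $Q=2^{C\log^2(1/\varepsilon)}$. Suppose $A$ satisfies $P(k,M)$, where $k\ge Q\ell^2$ and $M\ge2^Q$. Then there are $D,T\subset G$ with $0\in D=-D$ and
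$$|\ell D|\le M^{1+\varepsilon}n,\qquad |T|\le M^\varepsilon,\qquad |A\cap(T+D)|\ge\tfrac14M^{-Q/k}n .$$

Intersect $A$ with the best translate of $D$ and rescale $\varepsilon$. This shows that, for $M$ large in terms of $\varepsilon$, taking $k=\ell^2\,2^{O(\log^2(1/\varepsilon))}$ gives a set $A'\subset A$ with
$$|A'|\ge M^{-\varepsilon}n,\qquad |\ell A'|\le M^{1+\varepsilon}n. \tag{2}$$
So the dependence on $\ell$ drops from exponential to quadratic, and the dependence on $1/\varepsilon$ drops from exponential to quasi-polynomial. Section 7 shows that (2) requires $k\ge\frac19\ell^{2/(1+2\varepsilon)}$.

**Theorem 3.** If $0<\delta\le\varepsilon\le\min(c/2,1/16)$, then
$$\max\Big(\tfrac19\,4^{c/\varepsilon-8c},\ \frac c\delta\Big)\ \le\ k(c,\varepsilon,\delta)\ \le\ 2^{O(\log^2(c/\varepsilon))}\max\Big(4^{c/\varepsilon},\ \frac c\delta\Big).$$
In particular:

- For fixed $c$ and $\varepsilon\to0$, we have $k(c,\varepsilon,\varepsilon)=4^{(1+o(1))c/\varepsilon}$.
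- For fixed $c,\varepsilon$ and $\delta\to0$, we have $k(c,\varepsilon,\delta)=\Theta(1/\delta)$.

### Method and credit

The proof uses neither the BSG theorem nor any Freiman-type theorem. It has three parts.

1. Slow growth of the Shannon entropy of a random walk for about $\ell^2$ steps bounds an entire $\ell$-fold sumset (Lemma 4).
2. The hypothesis only controls the largest atom of the walk, which is much weaker than controlling its entropy. An iteration bridges this gap at quasi-polynomial cost (Proposition 8). We use it only for a number of summands that depends on $\varepsilon$.
3. A variational argument then bridges the gap for any number of summands, with no loss in that number (Lemma 9).

Several ingredients come from earlier work. The iteration adapts the repeated differencing of [TV, §2.6], using conditionally independent copies as in Tao's entropic BSG theorem [T1]. Tracking divergence from a convolution of the original measure is an idea of Liao [L]. Minimising an entropy functional and testing it on conditioned variables comes from Gowers, Green, Manners and Tao [GGMT]. Raghavan [R] used that method in general abelian groups, and also used the set that we call a core. The compression argument in Section 7 follows Green and Tao [GT].

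## 2. Entropy

All random variables have finite support, and all $O(\cdot)$ constants in Sections 2–6 are absolute. We write $\mathbb H$ for Shannon entropy, $\mathbb I$ for mutual information and $\mathrm{KL}$ for Kullback–Leibler divergence. Put $\mathbb H_\infty(X)=-\log\max_x\mathbb P(X=x)$.

**Summands are independent copies unless a joint law is specified.** We write $X^{[i]}$ for the sum of $i$ independent copies of $X$. Define
$$\rho_Y(X)=\mathbb H(X+Y)-\mathbb H(Y)=\mathbb I(X;X+Y)\ge0 .$$
We use the following standard facts.

**(E1)** For every law $\pi$,
$$\rho_Y(X)=\mathbb E_{x\sim X}\mathrm{KL}(x+Y\,\|\,X+Y)\le\mathbb E_{x\sim X}\mathrm{KL}(x+Y\,\|\,\pi).$$

**(E2)** By data processing, $\rho_{Y+Y'}(X)\le\rho_Y(X)$. This is the Kaimanovich–Vershik inequality. Telescoping gives
$$\rho_Y(X^{[i]})\le i\rho_Y(X),\qquad \rho_{X^{[p]}}(X)\le\frac{\mathbb H(X^{[p+1]})-\mathbb H(X)}p .$$

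**(E3)** If $(X,\omega)$ is independent of $Y$, then $\mathbb H(X+Y)\le\mathbb H(X+Y\mid\omega)+\mathbb I(X;\omega)$.

**(E4)** We have $\mathbb E_\omega\mathrm{KL}((X\mid\omega)\,\|\,\nu)=\mathrm{KL}(X\|\nu)+\mathbb I(X;\omega)$. By data processing, $\mathrm{KL}(X+X'\|\nu*\nu')\le\mathrm{KL}(X\|\nu)+\mathrm{KL}(X'\|\nu')$.

**(E5)** We have $\mathbb H(X)\ge-\log\|\nu\|_\infty-\mathrm{KL}(X\|\nu)$. If $\mathbb P(X\in E)\ge1/2$, then $\nu(E)\ge2^{-2\mathrm{KL}(X\|\nu)-2}$, by data processing applied to the indicator of $E$.

The **core of $X$ relative to $Y$** is the set
$$E=\{x\in\operatorname{supp}X:\ \mathrm{KL}(x+Y\,\|\,X+Y)\le2\rho_Y(X)\}.$$

**Lemma 4.** Let $E$ be this core, and put $\tau=\rho_Y(X)$.

(a) $\mathbb P(X\in E)\ge1/2$, and $\rho_Y(Z)\le2\tau$ for every $Z$ supported on $E$.

(b) For integers $a,b\ge0$,
$$\log|aE-bE|\le\mathbb H(Y^{[a]}-Y^{[b]})+2(a+b)\tau .$$

(c) $E\subset T+\operatorname{supp}Y-\operatorname{supp}Y$ for some $T$ with $\log|T|\le2\tau$.

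*Proof.* Part (a) follows from Markov's inequality and (E1).

For (b), let $\pi$ be the law of $(X+Y)^{[a]}-(X+Y)^{[b]}$, and put $Y_*=Y^{[a]}-Y^{[b]}$. Write $s\in aE-bE$ as a signed sum of elements of $E$, and pair each term with its own copy of $Y$. By (E4),
$$\mathrm{KL}(s+Y_*\|\pi)\le2(a+b)\tau .$$
If $Z$ is uniform on $aE-bE$, then (E1) gives $\mathbb H(Z)\le\mathbb H(Z+Y_*)\le\mathbb H(Y_*)+2(a+b)\tau$.

For (c), take a maximal $T\subset E$ for which the sets $t+\operatorname{supp}Y$ are disjoint. Maximality gives the covering. If $Z$ is uniform on $T$, then $\log|T|=\rho_Y(Z)\le2\tau$. ∎

## 3. Kernels

A **kernel** is a finitely supported function $u:G\to[0,\infty)$ with $\sum_bu(b)^2=1$. Define
$$f_u(x)=\sum_bu(b)u(b+x),\qquad \varphi_u=-\log f_u\in[0,\infty],\qquad e_u(X)=-\log\mathbb Ef_u(X-X'),$$
where $X'$ is an independent copy of $X$. We drop the subscript when the kernel is clear. Let $P_X$ be the operator $P_Xg=\mathbb E\,g(\cdot+X)$ on $\ell^2(G)$. Then $2^{-e(X)}=\|P_Xu\|_2^2$.

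**Lemma 5.** Let $u$ be a kernel with support $B$.

(a) $\mathbb H(X)\le\log|B|+\mathbb E\varphi(X)$ and $\mathbb H_\infty(X-X')\le\log|B|+e(X)$.

(b) $e(X^{[t]})\le t\,e(X)$ and $e(X)\le2\,\mathbb E\varphi(X)$.

(c) There are a translate $\nu$ of the law of $X$ and a variable $Z$ with $\mathrm{KL}(Z\|\nu)+\mathbb E\varphi(Z)\le e(X)$.

*Proof.* (a) We have $\sum_xf(x)=\|u\|_1^2\le|B|$. The first bound is then Gibbs' inequality. The second follows from $\mathbb Ef(X-X')\le2^{-\mathbb H_\infty(X-X')}\sum_x f(x)$.

(b) The operator $P_X$ commutes with its adjoint. By the spectral theorem and Jensen's inequality,
$$\|P_X^tu\|_2^2=\langle(P_X^*P_X)^tu,u\rangle\ge\|P_Xu\|_2^{2t}.$$
Also $\|P_Xu\|_2\ge\langle P_Xu,u\rangle=\mathbb Ef(X)\ge2^{-\mathbb E\varphi(X)}$.

(c) Choose $x_0$ with $F:=\mathbb Ef(X-x_0)\ge2^{-e(X)}$. Let $\nu$ be the law of $X-x_0$, and give $Z$ the law $\nu f/F$. Then $\mathrm{KL}(Z\|\nu)+\mathbb E\varphi(Z)=-\log F$. ∎

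The next lemma is a form of dependent random choice that preserves marginals.

**Lemma 6.** Suppose $\mathbb E\varphi(Z)<\infty$. Define $\omega$ by
$$\mathbb P(\omega=b\mid Z=x)=u(b)u(b+x)/f(x).$$
Let $Z'$ be a conditionally independent copy of $Z$ given $\omega$. Then $Z+\omega\in\operatorname{supp}u$, and
$$\mathbb I(Z;\omega)\le2\,\mathbb E\varphi(Z),\qquad \mathbb E\varphi(Z-Z')\le2\,\mathbb E\varphi(Z).$$

*Proof.* Put $\tau=\mathbb E\varphi(Z)$, $\alpha=-\mathbb E\log u(\omega)$ and $\alpha'=-\mathbb E\log u(\omega+Z)$. By definition, $\mathbb H(\omega\mid Z)=\alpha+\alpha'-\tau$. Gibbs' inequality for the law $u^2$ gives $\mathbb H(\omega)\le2\alpha$.

We have $\mathbb E[u(\omega+x)/u(\omega)\mid Z=x]\le1/f(x)$, so Jensen's inequality gives $\alpha-\alpha'\le\tau$. Hence $\mathbb I(Z;\omega)\le\alpha-\alpha'+\tau\le2\tau$.

Conditional independence gives $\mathbb I(\omega;Z,Z')\le2\,\mathbb I(\omega;Z)$. Therefore
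$$\mathbb H(\omega\mid Z,Z')\ge2\,\mathbb H(\omega\mid Z)-\mathbb H(\omega)\ge2\alpha'-2\tau .$$
On the other hand, Gibbs' inequality for the law $b\mapsto u(b+x)u(b+x')/f(x-x')$ gives
$$\mathbb H(\omega\mid Z,Z')\le2\alpha'-\mathbb E\varphi(Z-Z').$$
Comparing the two bounds finishes the proof. ∎

From now on, $\xi$ denotes a uniformly random element of $A$.

**Lemma 7.** Let $t\ge2$, let $W$ be finite, and suppose $\kappa=\mathbb P(\xi^{[t]}\in W)>0$. Then there are $i\ge0$ and a kernel $u$ such that $\mathbb P(x+\xi^{[i]}\in W)\ge\kappa/2$ for all $x\in\operatorname{supp}u$, and
$$e_u(\xi)\le\frac1{t-1}\log\frac{4|W|}{\kappa^2n}.$$

*Proof.* Put $u_i(x)=\max\big(\mathbb P(x+\xi^{[i]}\in W)-\kappa/2,\ 0\big)$. By convexity, $u_{i+1}\le P_\xi u_i$ pointwise. We have $\|u_0\|_2^2\le|W|$, and
$$\kappa/2\le\mathbb Eu_{t-1}(\xi)\le n^{-1/2}\|u_{t-1}\|_2 .$$
So $u_0,\dots,u_{t-1}$ are nonzero, and some $i\le t-2$ satisfies
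$$\|P_\xi u_i\|_2^2\ge\|u_{i+1}\|_2^2\ge\Big(\frac{\kappa^2n}{4|W|}\Big)^{1/(t-1)}\|u_i\|_2^2 .$$
Take $u=u_i/\|u_i\|_2$. ∎

## 4. A kernel whose support has small sumsets

Write $\Delta=\log M$.

**Proposition 8.** For every sufficiently large integer $j$ there is $Q_1=2^{O(\log^2j)}$ with the following property. If $A$ satisfies $P(k,M)$ with $k\ge Q_1$ and $\Delta\ge j^4$, then there is a kernel $u$, with support $B$, such that
$$\log|jB|\le\log n+\Delta+O(\Delta/j),\qquad e_u(\xi)\le Q_1\Delta/k .$$

*Proof.* Put $\theta=\Delta/j^4\ge1$. Let $r$ be the least integer with $(4/5)^r\le1/(15j^4)$, and put $L=40\cdot2^rj^4=j^{O(1)}$.

Consider a triple $(t,Y,W)$ consisting of a positive integer, a random variable and a finite set. Write $\kappa=\mathbb P(\xi^{[t]}\in W)$. Call the triple **$(\Lambda,\sigma)$-good** if:

1. $\mathbb H(Y+Z)+\log(1/\kappa)\le\Lambda$ for every $Z$ supported on $W$;
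2. $\max(\mathbb H(Y),\log n)\ge\Lambda-\sigma$;
3. $\log(1/\kappa)\le\sigma$.

If $z$ witnesses $P(k,M)$, then $\mathbb P(\xi^{[k-1]}\in z-A)\ge1/M$. So the triple $(k-1,0,z-A)$ is $(\log n+\Delta,\Delta)$-good.

**Claim.** Suppose $(t,Y,W)$ is $(\Lambda,\sigma)$-good, with $t\ge L$, $\Lambda\le\log n+2\Delta$ and $\sigma\le\Delta$. Then there is a $(\Lambda',\sigma')$-good triple $(t',Y',W')$ with
$$t'=\lfloor t/L\rfloor,\qquad \sigma'\le\sigma/2+8\theta,\qquad \Lambda'=\mathbb H(Y')+\sigma'\le\Lambda+14\theta .$$

We prove the claim in four steps.

*Step 1: a kernel.* Apply Lemma 7 to obtain $i$ and $u$. Condition 1 gives $\log|W|+\log(1/\kappa)\le\Lambda$. Together with condition 3, this gives
$$e_u(\xi)\le\frac{2+3\Delta}{t-1}\le\frac{10\Delta}t .$$
By Lemma 5(b), $e_u(\xi^{[t']})\le\tau$, where $\tau:=10\Delta/L=2^{-r-2}\theta$.

Every $Z$ supported on a translate of $\operatorname{supp}u$ satisfies
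$$\mathbb H(Y+Z)\le\Lambda+1. \tag{3}$$
To see this, translate $Z$ into $\operatorname{supp}u$. Given $Z=x$, draw $\zeta$ from the law of $\xi^{[i]}$ conditioned on $x+\xi^{[i]}\in W$. Each of these conditional laws has divergence at most $\log(2/\kappa)$ from the law of $\xi^{[i]}$, so $\mathbb I(Z;\zeta)\le\log(2/\kappa)$. Condition 1 gives $\mathbb H(Y+Z\mid\zeta)\le\Lambda-\log(1/\kappa)$. Now (E3) gives (3).

*Step 2: repeated differencing.* By Lemma 5(c), choose $Z_0$ and a translate $\nu_0$ of the law of $\xi^{[t']}$ with
$$\mathrm{KL}(Z_0\|\nu_0)+\mathbb E\varphi(Z_0)\le\tau .$$
We construct a random sequence of laws. For $i=0,\dots,r$:

- attach $\omega_i$ to $Z_i$ as in Lemma 6, and sample a value of $\omega_i$;
- let $R_i$ have the law of $Z_i$ conditioned on that value;
- put $Z_{i+1}=R_i-R_i'$, where $R_i'$ is an independent copy of $R_i$;
- let $\nu_{i+1}$ be the convolution of $\nu_i$ with the law of $-R_i$.

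Write $\langle\cdot\rangle$ for the average over the sampled values. Lemma 6 gives, for $i\le r$,
$$\langle\mathbb E\varphi(Z_i)\rangle\le2^i\tau,\qquad \langle\mathbb I(Z_i;\omega_i)\rangle\le2^{i+1}\tau\le\theta. \tag{4}$$
By (E4), $\mathrm{KL}(Z_{i+1}\|\nu_{i+1})\le\mathrm{KL}(R_i\|\nu_i)$, and conditioning on $\omega_i$ increases the divergence by $\mathbb I(Z_i;\omega_i)$ on average. Hence
$$\langle\mathrm{KL}(R_i\|\nu_i)\rangle\le2^{i+2}\tau\le\theta. \tag{5}$$

Each $\nu_i$ is an average of translates of the law of $\xi^{[t']}$, so $\|\nu_i\|_\infty\le1/n$. Each $R_i$ is supported on a translate of $\operatorname{supp}u$. By condition 2, (E5) and (3), every outcome therefore satisfies
$$\Lambda-\sigma-\mathrm{KL}(R_i\|\nu_i)\le\mathbb H(Y+R_i)\le\Lambda+1. \tag{6}$$

*Step 3: choosing a level.* Define
$$g_i=\Lambda+1-\langle\mathbb H(Y+R_i)\rangle,\qquad s_i=\mathbb H(Y+Z_{i+1})-\mathbb H(Y+R_i)+\mathrm{KL}(R_i\|\nu_i).$$
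Then $0\le g_i\le3\Delta$ and $s_i\ge\mathrm{KL}(R_i\|\nu_i)$. By (E3), (4) and (5),
$$\langle s_i\rangle\le g_i-g_{i+1}+2\theta\qquad(i<r).$$

Some $i<r$ satisfies $5(g_i-g_{i+1})\le g_i+\theta$. Otherwise $g_{i+1}<(4g_i-\theta)/5$ for all $i<r$, which gives $g_r<3\Delta(4/5)^r-\theta/5\le0$. For this $i$,
$$\langle\mathbb H(Y+R_i)+5s_i\rangle\le\Lambda+1+11\theta\le\Lambda+12\theta .$$
Fix an outcome with $\mathbb H(Y+R_i)+5s_i\le\Lambda+12\theta$. By (6), it satisfies $4s_i\le\sigma+12\theta$.

*Step 4: the new triple.* Put $Y'=-(Y+R_i)$, so that
$$s_i=\rho_{Y'}(R_i)+\mathrm{KL}(R_i\|\nu_i).$$
Let $E$ be the core of $R_i$ relative to $Y'$. By (E5), $\nu_i(E)\ge2^{-2\mathrm{KL}(R_i\|\nu_i)-2}$. Some translate $W'$ of $E$ has $\kappa':=\mathbb P(\xi^{[t']}\in W')\ge\nu_i(E)$. By Lemma 4(a), every $Z$ supported on $W'$ satisfies
$$\mathbb H(Y'+Z)+\log(1/\kappa')\le\mathbb H(Y')+2s_i+2 .$$
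The claim follows with $\sigma'=2s_i+2$ and $\Lambda'=\mathbb H(Y')+\sigma'$.

*Iterating the claim.* Put $q=\lceil4\log j\rceil$. Let $Q_1$ be a sufficiently large constant multiple of $L^q$, so that $Q_1=2^{O(\log^2j)}$. Apply the claim $q$ times. Its hypotheses persist because $16\theta\le\Delta$ and $14q\theta\le\Delta$ for large $j$.

We obtain a triple $(t,Y,W)$ with $t-1\ge k/(2L^q)$ and
$$\mathbb H(Y)\le\log n+\Delta+14q\theta,\qquad \mathbb P(\xi^{[t]}\in W)\ge2^{-17\theta}.$$
Moreover, $\rho_Y(Z)\le17\theta$ for every $Z$ supported on $W$.

Let $S$ have the law of $\xi^{[t]}$ conditioned to lie in $W$. Then $\mathbb H(S)\ge\log n-17\theta$. By (E2), for $i\le j^3$,
$$\mathbb H(S^{[i]})\le\mathbb H(Y)+17i\theta\le\log n+\Delta+O(\Delta/j).$$
By (E2) again, $\rho_{S^{[j^2]}}(S)=O(\Delta/j^2)$. Let $F$ be the core of $S$ relative to $S^{[j^2]}$. Lemma 4 gives
$$\kappa:=\mathbb P(\xi^{[t]}\in F)\ge2^{-18\theta},\qquad \log|jF|\le\log n+\Delta+O(\Delta/j).$$

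Apply Lemma 7 to $F$. It gives $i$ and a kernel $u$, with support $B$, such that $e_u(\xi)=O(\Delta)/(t-1)\le Q_1\Delta/k$. Every $x\in jB$ satisfies
$$\mathbb P(x+\xi^{[ij]}\in jF)\ge(\kappa/2)^j .$$
These probabilities sum to $|jF|$ over all $x\in G$. Hence $\log|jB|\le\log|jF|+19j\theta$, as required. ∎

## 5. From the largest atom to Shannon entropy

The next lemma holds for every $J$, and has the same number of summands on both sides.

**Lemma 9.** Fix finite nonempty sets $\mathcal U,\mathcal V\subset G$, a function $a:\mathcal U\to[0,\infty)$, a number $0<\beta<1$ and a random variable $X$. Let $(U,V)$ minimise
$$\Phi(U,V)=\rho_U(V)+\beta\rho_V(X)+\mathbb Ea(U)$$
over all pairs of laws supported on $\mathcal U$ and $\mathcal V$. Then for every $J\ge1$,
$$(1-\beta)\big(\mathbb H(V^{[J]}-V^{[J]})-\mathbb H(X)\big)\le\mathbb H_\infty(U^{[J]}-U^{[J]})-\mathbb H(X)+\Phi(U,V).$$

A minimiser exists by compactness.

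*Proof.* Let $p$ and $q$ be the laws of $U$ and $V$. Put $\lambda=\rho_U(V)+\mathbb Ea(U)$. We use minimality in two ways.

First, $\Phi$ is differentiable in $p$ among laws with the same support as $p$. Stationarity gives
$$-\mathbb E\log(p*q)(x+V)+\log p(x)+a(x)=\lambda\qquad(x\in\operatorname{supp}p). \tag{7}$$
Indeed, the left side is constant in $x$, and its average under $p$ is $\lambda$.

Second, every admissible independent pair $(U',V')$ satisfies $\Phi(U',V')\ge\Phi(U,V)$. This rearranges to
$$\begin{aligned}\mathbb H(U'+V')\ge{}&\lambda+\mathbb H(U')-\mathbb Ea(U')+\beta\big(\mathbb H(V')-\mathbb H(V)\big)\\&+\beta\big(\mathbb H(V+X)-\mathbb H(V'+X)\big).\end{aligned} \tag{8}$$

Put $m=2J$ and $h=\mathbb H_\infty(U^{[J]}-U^{[J]})$. For $\mathbf x\in G^m$, write $\Sigma(\mathbf x)=\sum_{i\le J}x_i-\sum_{i>J}x_i$. Define two independent random vectors:

- $\mathbf U=(U_1,\dots,U_m)$ has the law $p^{\otimes m}$ conditioned on $\Sigma$ taking a fixed most likely value. This event has probability $2^{-h}$.
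- $\mathbf V=(V_1,\dots,V_m)$ has the law $q^{\otimes m}$.

Put $Z=\Sigma(\mathbf V)$ and $\mathbf W=\mathbf U+\mathbf V$. Since $\Sigma(\mathbf U)$ is constant, $\mathbf W$ determines $Z$. Thus
$$\mathbb H(Z)=\mathbb H(\mathbf W)-\mathbb H(\mathbf W\mid Z). \tag{9}$$

*Upper bound for $\mathbb H(\mathbf W)$.* By construction, $\mathbb H(\mathbf U)=-\sum_i\mathbb E\log p(U_i)-h$. Subadditivity, Gibbs' inequality and (7) give
$$\mathbb H(\mathbf W)\le-\sum_{i\le m}\mathbb E\log(p*q)(U_i+V_i)=m\lambda+\mathbb H(\mathbf U)+h-\sum_{i\le m}\mathbb Ea(U_i). \tag{10}$$

*Lower bound for $\mathbb H(\mathbf W\mid Z)$.* By the chain rule,
$$\mathbb H(\mathbf W\mid Z)\ge\sum_{i<m}\mathbb H(U_i+V_i\mid U_{<i},V_{<i},Z).$$
Given $(U_{<i},V_{<i},Z)$, the variables $U_i$ and $V_i$ are independent, so (8) applies to them. The last term of (8) has nonnegative average, because $V_i$ has law $q$ and entropy is concave. Hence the $i$-th summand is at least
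$$\lambda+\mathbb H(U_i\mid U_{<i})-\mathbb Ea(U_i)+\beta\big(\mathbb H(V_i\mid V_{<i},Z)-\mathbb H(V)\big).$$

The variable $U_m$ is determined by $U_{<m}$, and $V_m$ is determined by $(V_{<m},Z)$. So, summed over $i<m$, the two conditional entropies give $\mathbb H(\mathbf U)$ and $\mathbb H(\mathbf V\mid Z)=m\mathbb H(V)-\mathbb H(Z)$ respectively. Therefore
$$\mathbb H(\mathbf W\mid Z)\ge(m-1)\lambda+\mathbb H(\mathbf U)-\sum_{i<m}\mathbb Ea(U_i)+\beta\big(\mathbb H(V)-\mathbb H(Z)\big). \tag{11}$$

Combine (9), (10) and (11), and use $a\ge0$:
$$(1-\beta)\mathbb H(Z)\le h+\lambda-\beta\mathbb H(V)=h+\Phi(U,V)-\beta\mathbb H(V+X).$$
Since $\mathbb H(V+X)\ge\mathbb H(X)$, the lemma follows. ∎

## 6. Proofs of the upper bounds

### Proof of Theorem 2

Let $w=\lceil C'/\varepsilon\rceil$ for a large absolute constant $C'$. Put $j=2w^3$ and $J=2w\ell^2$, and let $Q_1$ be given by Proposition 8. Choose the constant $C$ in the theorem so that $Q\ge\max(8w^6Q_1,\ j^4)$. Then Proposition 8 applies and gives $u$ and $B$. With $\eta=Q_1\Delta/k$, the assumption $k\ge Q\ell^2$ gives
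$$2Jj\eta\le\Delta/w^2. \tag{12}$$

By Lemma 5(c), there are a translate $\mu$ of the uniform law on $A$ and a variable $X$ with
$$\mathrm{KL}(X\|\mu)+\mathbb E\varphi_u(X)\le\eta .$$
In particular, $\log n-\eta\le\mathbb H(X)\le\log n$.

*Step 1: a starting pair for Lemma 9.* Let $v=\sqrt{(u^2)^{*j}}$. This is a kernel with support $jB$. By Cauchy–Schwarz, for all $b,x_1,\dots,x_j$,
$$\sum_{b_1+\dots+b_j=b}\ \prod_iu(b_i)u(b_i+x_i)\le v(b)\,v(b+x_1+\dots+x_j).$$
Summing over $b$ gives $\varphi_v(x_1+\dots+x_j)\le\sum_i\varphi_u(x_i)$. Since $\varphi_u(0)=0$, it follows that $\mathbb E\varphi_v(X^{[i]})\le j\eta$ for all $i\le j$. By Lemma 5(a),
$$\mathbb H(X^{[i]})\le\log n+\Delta+O(\Delta/w^2)\qquad(i\le j).$$

Put $U_0=X^{[w^3]}$ and $V_0=X^{[w]}$. By (E2),
$$\rho_{V_0}(X)=O(\Delta/w),\qquad \rho_{U_0}(V_0)\le w\,\rho_{U_0}(X)=O(\Delta/w^2).$$

*Step 2: minimising.* Apply Lemma 9 with
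$$\mathcal U=\operatorname{supp}U_0,\qquad \mathcal V=\operatorname{supp}V_0,\qquad \beta=1/w,\qquad a=2J\varphi_v .$$
The function $a$ is finite on $\mathcal U$ because $\mathbb E\varphi_v(U_0)$ is finite. By Step 1 and (12), the minimiser satisfies
$$\Phi(U,V)\le\Phi(U_0,V_0)=O(\Delta/w^2).$$
All three terms of $\Phi$ are nonnegative. Therefore $\mathbb Ea(U)=O(\Delta/w^2)$, and
$$\rho_V(X)=O(\Delta/w),\qquad \mathbb H(V)=\mathbb H(V+X)-\rho_V(X)\ge\log n-O(\Delta/w). \tag{13}$$
By Lemma 5(a) and (b),
$$\mathbb H_\infty(U^{[J]}-U^{[J]})\le\log|jB|+2J\,\mathbb E\varphi_v(U)\le\log n+\Delta+O(\Delta/w^2).$$
Lemma 9 now gives
$$\mathbb H(V^{[J]}-V^{[J]})\le\log n+\Delta+O(\Delta/w). \tag{14}$$

*Step 3: the set $D$.* Put $Y=V^{[w\ell]}$. By (E2), (13) and (14), we have $\rho_Y(V)=O(\Delta/(w\ell))$. Let $F$ be the core of $V$ relative to $Y$, and put $D=F-F$. Since $w\ell^2\le J$, Lemma 4(b) and (14) give
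$$\log|\ell D|\le\mathbb H(V^{[J]}-V^{[J]})+4\ell\rho_Y(V)\le\log n+\Delta+O(\Delta/w).$$

*Step 4: the set $T$.* Let $V_*$ be $V$ conditioned on $V\in F$. This event has probability at least $1/2$, so
$$\tfrac12\rho_{V_*}(X)\le\mathbb I(X;X+V\mid\mathbf 1_{V\in F})\le\rho_V(X)+1=O(\Delta/w).$$
Let $E$ be the core of $X$ relative to $V_*$. By Lemma 4(c), $E\subset T+D$ with $\log|T|=O(\Delta/w)$. By (E5),
$$\mu(E)\ge2^{-2\eta-2}\ge\tfrac14M^{-Q/k}.$$
Translate $T$ to undo the translation in $\mu$. For $C'$ large enough, both error terms $O(\Delta/w)$ are at most $\varepsilon\Delta$. ∎

### Proof of Theorem 1

Put $\varepsilon=\gamma^2/20$, $s=\lceil1/\gamma\rceil+1$ and $\ell=2^s$. Then $\ell^2\le16\cdot4^{1/\gamma}$. Let $Q_2=2^{O(\log^2(1/\gamma))}$ be the quantity called $Q$ in Theorem 2 for this $\varepsilon$. Choose $C$ so that $Q\ge16Q_2/\varepsilon$.

Theorem 2 then applies and gives $D$ and $T$. Also $Q_2/k\le\varepsilon$ and $M^\varepsilon\ge4$, so
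$$|D|\ge|A\cap(T+D)|/|T|\ge M^{-3\varepsilon}n .$$
Since $|2^sD|\le M^{1+\varepsilon}n$, some $0\le i<s$ satisfies $|2^{i+1}D|\le M^{(1+4\varepsilon)/s}|2^iD|$. The set $H_0=T+2^iD$ contains $T+D$, and
$$|H_0|\le M^{1+2\varepsilon}n,\qquad |H_0+H_0|\le M^{2\varepsilon+(1+4\varepsilon)/s}|H_0| .$$

Choose $H$ with $A\cap H_0\subset H\subset H_0$ and $|H|=\min(|H_0|,\lfloor Mn\rfloor)$. Then $|H|\ge M^{-3\varepsilon}|H_0|$, so
$$\log_M\frac{|H+H|}{|H|}\le5\varepsilon+\frac{1+4\varepsilon}s\le7\varepsilon+\frac\gamma{1+\gamma}\le\gamma .$$
The other two conclusions hold by construction. ∎

The upper bound in Theorem 3 follows by taking $\gamma=\varepsilon/c$, $M=\max(C_0n^c,2^Q)$ and $k=\lceil Q\max(4^{c/\varepsilon},c/\delta)\rceil$.

## 7. Lower bounds

### Boxes

Let $m\ge2$. A sum of $k$ uniform elements of $\{0,\dots,m-1\}$ has variance at most $km^2/12$. By Chebyshev's inequality, it takes some value with probability at least $1/(3m\sqrt k)$. Hence
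$$\{0,\dots,m-1\}^d\quad\text{satisfies}\quad P\big(k,(9k)^{d/2}\big). \tag{15}$$

We recall compressions (see [GT]). To compress a finite subset of $\mathbb Z^N$ in a coordinate direction, replace its intersection with each line in that direction by the initial segment $\{0,1,\dots\}$ of the same size. This preserves cardinalities and inclusions. It does not increase the size of a sumset, because $|S+S'|\ge|S|+|S'|-1$ for nonempty $S,S'\subset\mathbb Z$. Repeated compression ends in a *down-set*, meaning a subset of $\mathbb Z_{\ge0}^N$ that is closed under decreasing coordinates.

**Lemma 10.** Let $I\subset\mathbb Z$ have size $m$. If a finite set $H\subset\mathbb Z^N$ contains at least $(m/2)^d$ points of $I^d\times\{0\}^{N-d}$, then
$$|H+H|\ge2^{d-3d/\log m-1}|H| .$$

*Proof.* After compressing, we may assume that $H$ is a down-set and $I=\{0,\dots,m-1\}$. Put $A_*=H\cap(I^d\times\{0\}^{N-d})$. For $x\in H$, let $S(x)$ be the set of $i\le d$ with $x_i=0$. We count elements of $H+H$ in two ways.

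First, consider the points $2x-y$, where $x\in H$ and $y$ is a $0/1$ vector supported on $\{1,\dots,d\}\setminus S(x)$. They are distinct, and each equals $x+(x-y)\in H+H$. So
$$|H+H|\ge\sum_{x\in H}2^{d-|S(x)|}.$$

Second, projection onto the coordinates in $S(x)$ maps $A_*$ into itself. So at least $2^{-d}m^{|S(x)|}$ points $y\in A_*$ are supported on $S(x)$. Such a pair $(x,y)$ is determined by $x+y$ and $S(x)$. So
$$|H+H|\ge4^{-d}\sum_{x\in H}m^{|S(x)|}.$$

If at least half of the points of $H$ have $|S(x)|\le3d/\log m$, use the first bound. Otherwise use the second. ∎

### The exponential lower bound in Theorem 3

Suppose $k\le\frac194^{c/\varepsilon-8c}$. Put $m=\lfloor2^{1/\varepsilon-7}\rfloor$, so that
$$1/(2\varepsilon)\le1/\varepsilon-8\le\log m\le1/\varepsilon-7 .$$
Let $d$ be large and $n=m^d$. For an integer $b\ge m$ to be chosen, put
$$A=\Big\{\sum_{i=1}^dx_ib^i:\ 0\le x_i<m\Big\}\subset\mathbb Z .$$
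Since $\sqrt{9k}\le m^c$, (15) shows that $A$ satisfies $P(k,n^c)$.

Suppose $H$ satisfies (1). We have $n^\varepsilon\le2^{(1-7\varepsilon)d}$. For large $d$ it follows that $|H|\le n^{2+c}$ and $|A\cap H|\ge(m/2)^d$.

We lift $H$ to a lattice. Form the rational vector space with generators $e_1,\dots,e_d$ and $[h]$ for $h\in H$, subject to the relations

- $[h_1]+[h_2]=[h_3]+[h_4]$ whenever $h_1+h_2=h_3+h_4$;
- $[h]=\sum x_ie_i$ whenever $h=\sum x_ib^i\in A\cap H$ with $0\le x_i<m$.

The assignment $[h]\mapsto h$, $e_i\mapsto b^i$ defines a linear map from this space to $\mathbb Q$.

Since $|H|\le n^{2+c}$, the presentation belongs, up to relabelling, to a finite list that does not depend on $b$. For each presentation on the list in which the $e_i$ are dependent, fix a nontrivial relation $\sum\lambda_ie_i=0$. Choose $b$ in advance so that it is not a root of any of the corresponding polynomials $\sum\lambda_it^i$. Then the $e_i$ are independent, whatever $H$ is.

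The set $\widetilde H=\{[h]:h\in H\}$ satisfies $|\widetilde H|=|H|$ and $|\widetilde H+\widetilde H|=|H+H|$. Extend the $e_i$ to a basis and clear denominators. Lemma 10 gives
$$|H+H|/|H|\ge2^{(1-6\varepsilon)d-1}.$$
For large $d$ this exceeds $C_1n^\varepsilon$, which contradicts (1).

### The linear lower bound in Theorem 3

Suppose $k\le c/\delta$. Choose $\delta'\in(\delta,1)$ with $\delta'(k-1)\le c$. Put
$$I=\{1,\dots,\lceil n^{1-\delta'}\rceil\},\qquad A=I\cup\{2^in:\ 1\le i\le n-|I|\}.$$
Some sum of $k$ elements of $I$ has at least $|I|^{k-1}/k$ representations. So $A$ satisfies $P(k,kn^c)$.

Suppose $H$ satisfies (1) and contains $s$ of the points $2^in$. These points have distinct subset sums. Plünnecke's inequality says that $|H+H|\le K|H|$ implies $|\ell H|\le K^\ell|H|$. Hence
$$\binom s\ell\le|\ell H|\le(C_1n^\varepsilon)^\ell\,C_1n^{1+c+\varepsilon}.$$
Taking $\ell$ to be a large constant gives $s=O(n^{1/2})$. So $|A\cap H|=o(n^{1-\delta})$, which contradicts (1). This completes the proof of Theorem 3. ∎

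### The exponent 2 in Theorem 2

Fix $k$ and $\ell$, take $d$ large, and put $M=(9k)^{d/2}$. By (15), the box $\{0,\dots,m-1\}^d$ satisfies $P(k,M)$ for every $m\ge2$. Suppose that for every $m$ it has a subset $A'$ satisfying (2). By compression, we may take $A'$ to be a down-set.

As $m\to\infty$, all but an $o(1)$ fraction of the points $x\in A'$ have no zero coordinate. For such $x$, the points $\ell x-y$ with $y\in\{0,\dots,\ell-1\}^d$ lie in $\ell A'$, and they are distinct for distinct pairs $(x,y)$. Hence $|\ell A'|\ge(1-o(1))\ell^d|A'|$.

By (2), this forces $\ell^d\le M^{1+2\varepsilon}$, that is, $k\ge\frac19\ell^{2/(1+2\varepsilon)}$. So $\ell^2$ in Theorem 2 cannot be replaced by any fixed smaller power of $\ell$.
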